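\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\tilde X}

\begin{document}

\title[Bar codes of closed one-forms]{Bar codes of closed one-forms: stability across cohomology classes and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burghelea and Haller organized the closed and open bar codes of an angle valued map as a configuration of points. It is stable within a homotopy class and satisfies Poincar\'e duality. We study the configuration of signed lengths of these bar codes for arbitrary continuous closed one-forms on a compact ANR. We prove that it remains continuous when the cohomology class varies, and that it satisfies Poincar\'e duality for every group of periods. On an $n$-dimensional polyhedron it is H\"older continuous, with exponent $1/2$ for simplicial or piecewise smooth forms and with exponent $1/n$, $n\ge2$, for forms with Lipschitz primitives. Both exponents are optimal.
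\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The results}\label{S1}

Fix a field $\kappa$, over which all homology is taken. Let $X$ be a compact ANR and $\tX\to X$ a principal covering with group $\Gamma=\Z^k$. A \emph{form} is a continuous map $f\colon\tX\to\R$ such that
$$f(\gamma x)=f(x)+\xi_f(\gamma)$$
for a homomorphism $\xi_f\colon\Gamma\to\R$, called the \emph{periods} of $f$. If $X$ is connected and $\tX$ is its maximal free abelian covering, then forms modulo constants are exactly the topological closed one-forms on $X$, of all cohomology classes. No tameness is assumed.

Choose a compact set $D$ whose translates cover $\tX$. Let $\|f\|$ be the largest of $\sup_D|f|$ and the values of $|\xi_f|$ on the standard basis of $\Gamma$. This norm induces the compact open topology on the vector space $\cZ$ of all forms.

Let $\Lambda=\kappa[\Gamma]$, let $K$ be its field of fractions, and for a degree $r$ put
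$$V=H_r(\tX)\otimes_\Lambda K,\qquad \beta=\dim_KV.$$
When $\xi_f$ is injective, $\beta$ is the Novikov--Betti number of the class of $f$. The \emph{width} of $v\in V\setminus0$ is
$$w_f(v)=\inf\bigl\{a-b\bigm| v\text{ comes from }H_r(\{f<a\})\text{ and from }H_r(\{f>b\})\bigr\},$$
with $\inf\emptyset=\infty$. For $1\le i\le\beta$ define
$$\ell_i(f)=\ell_{r,i}(f)=\inf\bigl\{t\bigm|V\text{ contains $i$ independent vectors of width}<t\bigr\}.$$
These successive minima $\ell_1\le\dots\le\ell_\beta$ are real numbers. They form a configuration $L_r(f)$ of $\beta$ points in $\R$.

We also compare different coverings. A subgroup $G\subseteq\ker\xi_f$ is \emph{admissible} for $f$ if $\Gamma/G$ is torsion free. Then $f$ descends to $\tX/G$, and we write $\ell_i(f;G)$ and $L_r(f;G)$ for the invariants computed there. Let $s(G)$ be the smallest sup norm of a nonzero element of $G$, with $s(0)=\infty$.

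Suppose $\xi_f(\Gamma)=\delta\Z$ with $\delta>0$. Then $2\pi f/\delta$ covers an angle valued map $g\colon X\to\mathbb S^1$. If $g$ is tame, Burghelea and Haller \cite{BH} record its closed $r$-bar codes and open $(r-1)$-bar codes as a configuration $C_r(g)$ in $\mathbb C\setminus0$. One has, see Section~\ref{S2},
\begin{equation}\label{E:BH}
L_r(f;\ker\xi_f)=\bigl\{\tfrac\delta\pi\log|z|\bigm|z\in C_r(g)\bigr\}.
\end{equation}
Thus $L_r$ records the lengths of these bar codes, with a minus sign for the closed ones.

The Strong Stability Theorem \cite[Theorem~1.2]{BH} says that $C_r(g)$ is continuous in $g$ within one homotopy class. Our first result allows both the class and the covering to vary.

\begin{theorem}[Stability]\label{T1}
Let $X$ be a compact ANR. The assignment $f\mapsto L_r(f)$ is continuous on all of $\cZ$. More generally, suppose $f_j\to f$, and $G_j$ is admissible for $f_j$ with $s(G_j)\to\infty$. Then $L_r(f_j;G_j)$ has $\beta$ points for large $j$ and converges to $L_r(f)$.
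\end{theorem}

If $\xi_f$ is injective and $f_j\to f$, then $s(\ker\xi_{f_j})\to\infty$. So \eqref{E:BH} gives a stability statement for angle valued maps which need not be homotopic.

\begin{corollary}\label{C1}
Suppose $\xi_f$ is injective, $f_j\to f$, and $\xi_{f_j}(\Gamma)=\delta_j\Z$ with $\delta_j>0$. If the associated angle valued maps $g_j$ are tame, then the configurations $\{\frac{\delta_j}\pi\log|z|\mid z\in C_r(g_j)\}$ converge to $L_r(f)$.
\end{corollary}

For fixed periods the definition gives at once
\begin{equation}\label{E:fixed}
|\ell_i(f)-\ell_i(g)|\le2\sup|f-g|\qquad\text{if }\xi_f=\xi_g.
\end{equation}
For different periods $f-g$ is unbounded, and the Lipschitz estimate one would hope for is false. The next theorem gives the correct exponents. Each simplex carries its standard metric, and a form is \emph{simplicial} if it is affine on every simplex.

\begin{theorem}[Optimal modulus of continuity]\label{T2}
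Let $X$ be a finite simplicial complex of dimension $n\ge1$. There is a constant $C$ such that the following holds for all forms with $\|f\|,\|g\|\le1$.
\begin{enumerate}[(a)]
\item If on each simplex $f$ and $g$ are of class $C^n$, with derivatives of orders $1,\dots,n$ bounded by $1$, then
$$|\ell_i(f)-\ell_i(g)|\le C\|f-g\|^{1/2}.$$
\item If $n\ge2$ and $f$ and $g$ are $1$-Lipschitz on each simplex, then
$$|\ell_i(f)-\ell_i(g)|\le C\|f-g\|^{1/n}.$$
\end{enumerate}
If $G$ is admissible for $f$ and $s(G)\ge C$, then $|\ell_i(f;G)-\ell_i(f)|$ is at most $C/s(G)$ in case (a), and at most $Cs(G)^{-1/(n-1)}$ in case (b).

For no $n$ can the exponent in (a) or in (b) be increased. In (a) this is so even for simplicial forms.
\end{theorem}

On a closed smooth $n$-manifold, (a) applies to $C^{n-1}$-bounded sets of closed differential one-forms and (b) to $C^0$-bounded sets.

Stability across classes permits us to extend the duality \cite[Theorem~1.3]{BH} to all forms.

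\begin{theorem}[Poincar\'e duality]\label{T3}
If $X$ is a closed $\kappa$-orientable topological $n$-manifold and $f$ is any form, then $L_{n-r}(f)=-L_r(f)$.
\end{theorem}

Although the individual points are only H\"older continuous, their sum is well behaved.

\begin{theorem}[Sum of the lengths]\label{T4}
On a finite simplicial complex, $\sum_i\ell_i(f)$ is a piecewise linear function of the simplicial form $f$. It is given by formula \eqref{E:sum} below.
\end{theorem}

These results concern the moduli $|z|$ of the points of $C_r$. For a general form the argument of a point would lie in $\R/\xi_f(\Gamma)$, whose topology is trivial as soon as the periods are dense. Mixed bar codes and Jordan blocks are not treated here.

Section~\ref{S2} contains preliminaries. In Section~\ref{S3} we show that the minima are nearly realized in a finite piece of $\tX$ of controlled size, and we deduce the stability results. Section~\ref{S4} proves Theorems~\ref{T3} and~\ref{T4}. Appendix~\ref{App} contains the examples which show that the exponents are optimal.

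\subsubsection*{Prior work}
Stability of persistence diagrams goes back to \cite{CEH}. Burghelea \cite{B1} extended the theorems of \cite{BH} to continuous angle valued maps on compact ANRs, using Hilbert cube manifolds as we do. In \cite{B2,B3,B4} he considered tame closed one-forms with arbitrary periods. The stability theorem of \cite{B4} is for a fixed class. Its duality theorem compares a configuration with a Borel--Moore analogue, and the equality of the two is left open.

The definition of $\ell_i$ is not new. These numbers are the places where the rank of a filtration used in \cite[Section~5]{B2} jumps, and up to sign they follow Usher's definition of \emph{gaps} \cite{U}, which builds on \cite{UZ}. Burghelea's own configuration is defined by a pointwise jump function, about which we make no claim. Usher proves stability of the gaps for fixed periods. He proves duality when a doubly-orthogonal basis exists, constructs such bases for discrete periods, and asks about the dense case. Example~\ref{Ex1} shows that for dense periods they need not exist, even if the homology is a free module. Theorem~\ref{T3} holds nevertheless.

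Several of our tools are borrowed. Counting dimensions per unit volume over an amenable group is as in \cite{El}, and the random partition is that of \cite{CKR}. Balancing the size of a window against a change of frequency is familiar from the H\"older continuity of quasi-periodic spectra \cite{AMS}. Lemma~\ref{L:J} adapts known bounds on integrated Betti numbers \cite{Y,CEHM,BP}. The reduction in Proposition~\ref{P:sum} is a weighted version of the construction of minimal bases \cite{F}, and is close to Usher's basis theorem.

\section{Widths and windows}\label{S2}

\subsection{Pairs of cycles}
A \emph{pair} consists of two singular $r$-cycles $z^+,z^-$ with the same nonzero class $v\in V$. Its width is $\max_{z^+}f-\min_{z^-}f$, and $w_f(v)$ is the infimum of these widths. Choosing vectors one at a time, one obtains for every $\epsilon>0$ pairs of widths $<\ell_i+\epsilon$, $1\le i\le\beta$, whose classes form a basis of $V$.

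For $\lambda\in\Lambda$ let $\deg_\xi\lambda$ be the maximum of $\xi$ on the support of $\lambda$, with $\deg_\xi0=-\infty$.

\begin{lemma}\label{L:hom}
A pair with class $v$ can be replaced by a pair of homologous cycles, of no greater width, whose class is a nonzero multiple of $v$.
\end{lemma}

\begin{proof}
The homology class of $y=z^+-z^-$ is annihilated by some $\lambda\ne0$. After multiplying by a group element, $\lambda=\lambda_0-\mu$ with $0\ne\lambda_0\in\kappa[\ker\xi_f]$ and $\deg_{\xi_f}\mu<0$. Then $\lambda_0^jy$ is homologous to $\mu^jy$, so $\lambda_0^jz^+-\mu^jy$ is homologous to $\lambda_0^jz^-$. For large $j$ the chain $\mu^jy$ lies below the level $\max_{z^+}f$.
\end{proof}

We verify \eqref{E:BH}. Let $g$ be tame, with lift $\tilde g$ to the infinite cyclic covering. Write the points of $C_r(g)$ as $e^{(a_i-b_i)/2+\sqrt{-1}(a_i+b_i)/2}$. By \cite[Proposition~4.1(b)]{BH}, the homology of the covering modulo torsion has a basis $x_i$ over $\kappa[T^{-1},T]$ with the following properties. The image of $H_r(\{\tilde g\le a\})$ is spanned by the $T^jx_i$ with $a_i+2\pi j\le a$. The image of $H_r(\{\tilde g\ge b\})$ is spanned by those with $b_i+2\pi j\ge b$. Hence $x_i$ has width $a_i-b_i$, and any class involving $x_i$ has at least this width. So the minima are the numbers $a_i-b_i$, and rescaling gives \eqref{E:BH}.

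\subsection{Reduction to polyhedra}\label{SS:red}
Let $I^\infty$ be the Hilbert cube. By theorems of Edwards and Chapman \cite{Ch}, for every compact ANR $X$ there is a finite complex $Y$ with $X\times I^\infty$ homeomorphic to $Y\times I^\infty$. Pulling a form back to the product with a cube does not change its minima, since the sublevel and superlevel sets are just multiplied by the cube. So we may assume $X=Y\times I^\infty$.

Set the coordinates of $I^\infty$ beyond the $m$-th equal to zero, and interpolate linearly on a fine triangulation of $Y\times I^m$. In this way every form is approximated uniformly by forms with the same periods which are pulled back from simplicial forms on finite complexes.

\subsection{Windows}
From here to the end of Section~\ref{SS:mod}, $X$ is a finite complex of dimension $n$, and $D$ is the union of one lift of each closed simplex. The letter $C$ denotes constants which do not depend on the forms, on $G$, or on the integer $N$ below. Put
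$$Q_N=\Gamma\cap[-N,N]^k,\qquad \tX[W]=\bigcup_{\gamma\in W}\gamma D\quad\text{for }W\subseteq\Gamma.$$
For the quotient $q\colon\Gamma\to\Gamma'=\Gamma/G$ we use the analogous notation $X'=\tX/G$, $X'[W]$, $K'$, $V'$.

Choose simplicial cycles $y_1,\dots,y_\beta$ and $\Lambda$-linear maps $\varphi_1,\dots,\varphi_\beta\colon C_r(\tX)\to\Lambda$, vanishing on boundaries, with $\det(\varphi_i(y_j))\ne0$. Fix $R\ge1$ such that
\begin{itemize}
\item all $y_j$ lie in $\tX[Q_R]$;
\item $D\cap\gamma D=\emptyset$ for $\gamma\notin Q_R$;
\item $\varphi_i(\sigma)$ is supported in $Q_R$ for every $r$-simplex $\sigma\subseteq D$.
\end{itemize}
The $\varphi_i$ are coordinates on $V$. A cycle in $\tX[W]$ has its coordinates supported in $W+Q_R$.

A nonzero element of $\Lambda$ supported in $Q_M$ stays nonzero under $q$ if $s(G)>2M$. Apply this to the determinant above and to the minors of the boundary matrices. For $s(G)\ge C$ we obtain $\dim V'=\beta$, and the $\varphi_i$ induce coordinates on $V'$ with the same support property.

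For $N\ge R$ define $\ell_i^N(f)$ like $\ell_i(f)$, but using only pairs contained in the \emph{window} $\tX[Q_N]$.

\begin{lemma}\label{L:easy}
If $N\ge R$ and $G$ is admissible for $f$ with $s(G)\ge CN$, then
$$-C\|f\|\le\ell_i(f;G)\le\ell_i^N(f)\le C\|f\|.$$
For any two forms, $|\ell^N_i(f)-\ell^N_i(g)|\le CN\|f-g\|$.
\end{lemma}

\begin{proof}
Let $\gamma$ be in the support of a coordinate of a pair in $X'$. Both cycles meet $X'[\gamma+qQ_R]$, where $|f-\xi_f(\gamma)|\le C\|f\|$. This gives the first inequality.

The coordinates of $i$ independent pairs in the window have a nonzero $i\times i$ minor, supported in $Q_{\beta(N+R)}$. It survives under $q$, so the pairs stay independent in $X'$. This gives the second inequality. The pairs $(y_j,y_j)$ give the third.

Finally, $|f-g|\le CN\|f-g\|$ on the window.
\end{proof}

Together with Section~\ref{SS:red} and \eqref{E:fixed}, this shows that the $\ell_i(f)$ are finite on every compact ANR.

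\section{Stability for the configurations $L_r(f)$. Proof of Theorems~\ref{T1} and \ref{T2}}\label{S3}

\subsection{The window estimate}
Write $b(\cdot)$ for the total Betti number. For a simplex $\tau$ put
$$J(f,\tau)=\int_{\min_\tau f}^{\max_\tau f}\Bigl(b\bigl(\tau\cap\{f<a\}\bigr)+b\bigl(\tau\cap\{f>a\}\bigr)\Bigr)\,da.$$
Let $J(f)$ be the sum of $J(f,\tau)$ over the simplices $\tau\subseteq D$ of dimension \emph{less than} $n$. All integrals may be read as upper integrals. For simplicial $f$ the sets involved are convex, so $J(f)\le C\|f\|$.

\begin{proposition}\label{P:win}
If $N\ge C$ and $G$ is admissible for $f$ with $s(G)\ge CN$, then
$$0\le\ell_i^N(f)-\ell_i(f;G)\le C\,\frac{\|f\|+J(f)}N.$$
\end{proposition}

\begin{proof}
By homogeneity assume $\|f\|=1$. We work in $X'$, and we may assume that $q$ is injective on $Q_{N+R}$. Then $\tX[Q_N]$ embeds in $X'$. Fix a constant $t\ge3$ larger than the upper bound in Lemma~\ref{L:easy}, and put
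$$U_a=\{a-t<f<a\}\subseteq X'.$$
For finite $W\subseteq\Gamma'$ let $E_a(W)$ be the image of $H_r(X'[W]\cap U_a)$ in $V'$, and define
$$e(W)=\int_\R\dim_\kappa E_a(W)\,da.$$
This number is unchanged when $W$ is translated. We estimate it from both sides for large cubes $W$, taken with respect to a basis of $\Gamma'$.

\medskip\noindent\textbf{Step 1.} \emph{As the cube $W$ grows, $\liminf e(W)/|W|\ge\sum_i(t-\ell_i(f;G))$.}

By Lemma~\ref{L:hom} choose pairs with independent classes $v_i$, with widths $w_i<\ell_i(f;G)+\epsilon<t$, and with $z_i^+-z_i^-=\partial u_i$. After subdivision, $f$ oscillates by less than $1$ on each singular simplex of $u_i$.

Let $a$ belong to the interval $I_i=(\max_{z_i^+}f,\ t+\min_{z_i^-}f)$, which has length $t-w_i$. Write $u_i=u'+u''$, where $u'$ consists of the simplices contained in $\{f<a\}$. Then $u''$ lies in $\{f>a-1\}$. Hence the cycle
$$z_i^+-\partial u'=z_i^-+\partial u''$$
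lies in $U_a$, and it represents $v_i$.

Therefore $\gamma v_i\in E_a(W)$ whenever $a\in I_i+\xi_f(\gamma)$ and the chains $\gamma u_i$, $\gamma z_i^\pm$ lie in $X'[W]$. The last condition holds for $(1-o(1))|W|$ elements $\gamma$. The vectors $\gamma v_i$ are linearly independent over $\kappa$. Integrate over $a$ and let $\epsilon\to0$.

\medskip\noindent\textbf{Step 2.} \emph{If $P$ lies in a translate of $qQ_N$, then $e(P)\le|P+qQ_R|\sum_i(t-\ell^N_i(f))$.}

Assume $P\subseteq qQ_N$. Let $H\subseteq V'$ be the image of $H_r(X'[P])$, a finite dimensional $\kappa$-vector space. For $v\in H\setminus0$ let $\rho^\pm(v)$ be the infimum of $\max_z(\pm f)$ over the cycles $z$ in $X'[P]$ which represent $v$. The two functions define two flags in $H$. Choose a basis $(x_j)$ adapted to both, and put $w_j=\rho^+(x_j)+\rho^-(x_j)$.

The space $E_a(P)$ is contained in the span of the $x_j$ with $\rho^+(x_j)<a<t-\rho^-(x_j)$. Hence
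\begin{equation}\label{E:layer}
e(P)\le\sum_j\max(t-w_j,0)=\int_{-\infty}^t\#\{j\mid w_j<u\}\,du.
\end{equation}

If $w_j<u$, then $x_j$ is represented by a pair in $X'[P]$ of width $<u$. Lift both cycles to $\tX[Q_N]$. The lifts have equal coordinates because $q$ is injective on $Q_{N+R}$, so they form a pair. Independent pairs have independent lifts. Thus the $K'$-span of these $x_j$ has dimension
$$d\le\#\{i\mid\ell_i^N(f)<u\}.$$
Some $d$ of the coordinates are injective on this span, and the coordinates of the $x_j$ are supported in $P+qQ_R$. Therefore $\#\{j\mid w_j<u\}\le d\,|P+qQ_R|$. Insert this in \eqref{E:layer}.

\medskip\noindent\textbf{Step 3.} \emph{Every sufficiently large cube $W$ has a partition $W=B\sqcup P_1\sqcup\dots\sqcup P_m$ such that $|B|\le C|W|/N$, each $P_j$ lies in a translate of $qQ_N$, and the sets $P_j+qQ_R$ are disjoint subsets of $W$.}

Order the points of $W+qQ_N$ uniformly at random, and call them centers. Assign each $x\in W$ to the first center in $x+qQ_N$. Call $x$ good if $x+qQ_R$ lies in $W$ and all its points are assigned to the same center.

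If $x+qQ_R\subseteq W$, then $x$ is good whenever the first center in $x+qQ_{N+R}$ belongs to $x+qQ_{N-R}$. This has probability $|Q_{N-R}|/|Q_{N+R}|\ge1-C/N$. The proportion of $x\in W$ with $x+qQ_R\not\subseteq W$ tends to zero. So for some ordering the set $B$ of points which are not good has at most $C|W|/N$ elements. Let $P_j$ consist of the good points assigned to the $j$-th center.

\medskip\noindent\textbf{Step 4.} \emph{For this partition, $e(W)\le\sum_je(P_j)+C|B|(1+J(f))$.}

The complexes $X'[P_j]$ are disjoint. Let $S$ be the intersection of their union with $X'[B]$. An $n$-simplex lies in only one translate of $D$, so $\dim S<n$. The Mayer--Vietoris sequence applies to subcomplexes intersected with an open set, and it gives
\begin{equation}\label{E:MV}
\dim E_a(W)\le\sum_j\dim E_a(P_j)+\dim E_a(B)+b(S\cap U_a).
\end{equation}

Let $B_a$ be the set of $\gamma\in B$ for which $\gamma D$ meets $U_a$. Then $E_a(B)$ lies in the image of $H_r(X'[B_a])$, so its dimension is at most $C|B_a|$. Each $\gamma$ belongs to $B_a$ for a set of $a$ of measure at most $t+2$. Hence $e(B)\le C|B|$.

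Build $S$ by attaching its simplices in order of dimension. By Mayer--Vietoris, attaching $\tau$ increases the total Betti number of the part in $U_a$ by at most $b(\tau\cap U_a)+b(\partial\tau\cap U_a)$. Each simplex is a face of boundedly many others. Induction on dimension therefore gives
$$b(S\cap U_a)\le C\sum_{\tau\subseteq S}b(\tau\cap U_a).$$
Since $t$ exceeds the oscillation of $f$ on $\tau$, the set $\tau\cap U_a$ equals $\tau\cap\{f<a\}$ or $\tau\cap\{f>a-t\}$. Thus $\int b(\tau\cap U_a)\,da\le t+J(f,\tau)$. As $S$ lies in the $(n-1)$-skeleton of $X'[B]$, integrating \eqref{E:MV} proves the claim.

\medskip
Steps 2, 3 and 4 give
$$e(W)/|W|\le\sum_i(t-\ell_i^N(f))+C(1+J(f))/N.$$
By Step 1, $\sum_i(\ell_i^N(f)-\ell_i(f;G))\le C(1+J(f))/N$. Every term of this sum is non-negative by Lemma~\ref{L:easy}.
\end{proof}

\subsection{The modulus of continuity}\label{SS:mod}

\begin{lemma}\label{L:J}
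If $f$ is as in Theorem~\ref{T2}(a), then $J(f)\le C$. If $f$ is as in Theorem~\ref{T2}(b), then for every integer $m\ge1$ there is a form $f_m$ with the same periods such that $\sup|f-f_m|\le C/m$ and $J(f_m)\le Cm^{n-2}$.
\end{lemma}

\begin{proof}
(a) Let $\tau\subseteq D$ have dimension $d<n$. By Whitney's extension theorem and Jackson's theorem there are polynomials $p_j$ of degree at most $2^j$ with
$$\epsilon_j:=\sup_\tau|f-p_j|\le C2^{-jn}.$$
Add a small generic linear function to $p_j$. Its critical points on the affine span of each face are then nondegenerate and avoid the boundary of that face. By B\'ezout's theorem there are at most $C2^{jd}$ of them. Passing a critical point attaches at most one cell to the sublevel set, by Morse theory with corners \cite{GM}. So the sublevel bar code of $p_j$ on $\tau$ has at most $C2^{jd}$ bars.

Put $A_j=\int_{-M}^Mb(\tau\cap\{p_j<a\})\,da$, where the constant $M$ exceeds $1+\sup_j\epsilon_j$. This is the total length of the bars inside $[-M,M]$. By \cite{CEH}, the bottleneck distance between the bar codes of $p_j$ and $p_{j+1}$ is at most $\sup_\tau|p_j-p_{j+1}|$. Hence $|A_{j+1}-A_j|\le C2^{j(d-n)}$, and the $A_j$ are bounded by a constant.

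The sets $\tau\cap\{p_j<a-\epsilon_j\}$ lie in $\tau\cap\{f<a\}$ and eventually contain each of its compact subsets. Therefore
$$b(\tau\cap\{f<a\})\le\liminf_jb(\tau\cap\{p_j<a-\epsilon_j\}).$$
Apply Fatou's lemma, and repeat the argument for $-f$.

(b) Let $f_m$ interpolate $f$ linearly on the $m$-th edgewise subdivision of $X$. Its simplices have diameter at most $C/m$. Hence $\sup|f-f_m|\le C/m$, and $f_m$ oscillates by at most $C/m$ on each of them.

Let $\tau$ be a simplex of $D$ of dimension less than $n$. It contains at most $Cm^{n-1}$ small simplices. If $a$ is not the value at a vertex, then $\tau\cap\{f_m=a\}$ is a cell complex with one cell for each small simplex it meets. So $\int b(\tau\cap\{f_m=a\})\,da\le Cm^{n-2}$. By Mayer--Vietoris, the integrand of $J(f_m,\tau)$ is at most $1+b(\tau\cap\{f_m=a\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\theta=1$ in case (a) and $\theta=1/(n-1)$ in case (b). For $C\le N\le s(G)/C$ we claim that
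\begin{equation}\label{E:rate}
0\le\ell_i^N(f)-\ell_i(f;G)\le CN^{-\theta}.
\end{equation}
In case (a) this follows from Proposition~\ref{P:win} and Lemma~\ref{L:J}. In case (b), replacing $f$ by $f_m$ changes both minima by at most $C/m$. The difference is therefore at most $C(1/m+m^{n-2}/N)$, and we take $m=\lceil N^{1/(n-1)}\rceil$.

Applying \eqref{E:rate} to $G$ and to the trivial subgroup, with $N$ as large as permitted, gives the bounds on $|\ell_i(f;G)-\ell_i(f)|$. Applying it to $f$ and $g$ with $G=0$, and using Lemma~\ref{L:easy}, gives
$$|\ell_i(f)-\ell_i(g)|\le C\bigl(N^{-\theta}+N\|f-g\|\bigr)\qquad\text{for all }N\ge C.$$
If $\|f-g\|$ is small, choose $N=\lceil\|f-g\|^{-1/(1+\theta)}\rceil$. The resulting exponent $\theta/(1+\theta)$ is $1/2$ in case (a) and $1/n$ in case (b). If $\|f-g\|$ is not small, the bound $|\ell_i|\le C$ suffices.

Optimality is proved in Examples~\ref{Ex1} and~\ref{Ex2}.
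\end{proof}

\subsection{Compact ANRs}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that $X$ is a finite complex and that $f$ and the $f_j$ are simplicial. Then $J(f)$ and $J(f_j)$ are bounded. For every large $N$, Lemma~\ref{L:easy} and Proposition~\ref{P:win} give
$$\limsup_j|\ell_i(f_j;G_j)-\ell_i(f)|\le C'/N,$$
with $C'$ independent of $N$. This proves the theorem in that case.

In general let $\epsilon>0$. By Section~\ref{SS:red} we may assume that $X$ is the product of a finite complex with $I^\infty$, and that $f$ is within $\epsilon$ of a simplicial form $f'$ on this complex with the same periods. Let $\eta_\xi$ be the simplicial form with periods $\xi$ which vanishes on one chosen lift of each vertex. Put
$$f_j'=f'+\eta_{\xi_{f_j}-\xi_f}.$$
Then $f_j'\to f'$. The function $f_j-f_j'$ is $\Gamma$-invariant, and its supremum norm is at most $\epsilon+o(1)$. By the first case and \eqref{E:fixed}, $L_r(f_j;G_j)$ has $\beta$ points for large $j$, and $\limsup_j|\ell_i(f_j;G_j)-\ell_i(f)|\le4\epsilon$.
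\end{proof}

\section{Poincar\'e duality for the configurations $L_r(f)$. Proof of Theorems~\ref{T3} and \ref{T4}}\label{S4}

We prove both theorems for discrete periods by algebra, and then pass to the limit with Theorem~\ref{T1}.

\subsection{Weighted complexes}
Consider a complex $\Lambda^{m'}\to\Lambda^m\to\Lambda^{m''}$, a homomorphism $\xi\colon\Gamma\to\R$, and real weights $c_j^\pm$, $1\le j\le m$. Let $B\subseteq Z\subseteq K^m$ be the image and the kernel over $K$, and let $\beta=\dim Z/B$. Extend $\deg_{\pm\xi}$ to $K$ by additivity. For $y=\sum_Iy_Ie_I\in\bigwedge^dK^m$ put
$$\nu^\pm(y)=\max_I\Bigl(\deg_{\pm\xi}y_I+\sum_{j\in I}c_j^\pm\Bigr).$$
These functions satisfy Hadamard's inequality $\nu^\pm(y\wedge y')\le\nu^\pm(y)+\nu^\pm(y')$.

A \emph{pair} now consists of $z^+,z^-\in Z\cap\Lambda^m$ with the same nonzero class in $Z/B$. Its width is $\nu^+(z^+)+\nu^-(z^-)$, and the minima $\ell_1,\dots,\ell_\beta$ are defined as before.

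For a subspace $E\subseteq K^m$ let $p_E$ be a generator of $\bigwedge^{\dim E}E$ whose coordinates lie in the unique factorization domain $\Lambda$ and have no common factor. It is unique up to a unit, so the number
$$h(E)=\nu^+(p_E)+\nu^-(p_E)$$
is well defined.

\begin{proposition}\label{P:sum}
If $\xi(\Gamma)$ is discrete, then $\sum_i\ell_i=h(Z)-h(B)$.
\end{proposition}

\begin{proof}
Multiplication by a nonzero element of $\kappa[\ker\xi]$ preserves $\nu^\pm$. So we may invert these elements without changing the minima. The resulting ring $\cO$ is $F[T^{-1},T]$, or $F$ if $\xi=0$, where $F$ is the field of fractions of $\kappa[\ker\xi]$. It is a principal ideal domain. For $\lambda\in\cO\setminus0$ one has $\deg_\xi\lambda+\deg_{-\xi}\lambda\ge0$, with equality for units.

The modules $B_\cO=B\cap\cO^m$ and $Z_\cO=Z\cap\cO^m$ are direct summands of $\cO^m$. Their top exterior powers are generated by $p_B$ and $p_Z$. For $\beta$ pairs with independent classes,
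\begin{equation}\label{E:wedge}
p_B\wedge z_1^+\wedge\dots\wedge z_\beta^+=p_B\wedge z_1^-\wedge\dots\wedge z_\beta^-=\lambda p_Z,\qquad\lambda\in\cO\setminus0.
\end{equation}
Here $\lambda$ is a unit if the classes form a basis of $Z_\cO/B_\cO$. By Hadamard's inequality the total width of these pairs is at least $h(Z)-h(B)$. Hence $\sum_i\ell_i\ge h(Z)-h(B)$.

For the converse, call independent vectors $y_1,\dots,y_d\in\cO^m$ \emph{$\nu^+$-reduced} if $\nu^+(y_1\wedge\dots\wedge y_d)=\sum_i\nu^+(y_i)$. We claim that they fail to be reduced exactly when there are a nonempty index set $I$, units $\lambda_i$ and a number $a$ with
\begin{equation}\label{E:cancel}
\nu^+(\lambda_iy_i)=a\quad(i\in I),\qquad\nu^+\Bigl(\sum_{i\in I}\lambda_iy_i\Bigr)<a.
\end{equation}
If \eqref{E:cancel} holds, substitute the sum for one of its terms and apply Hadamard's inequality. Conversely, grade $\cO^m$ by giving $FT^ue_j$ the degree $u\xi(T)+c_j^+$. If the family is not reduced, the exterior product of the leading parts of the $y_i$ vanishes. A nonzero homogeneous component of a linear relation between these leading parts gives \eqref{E:cancel}, because nonzero homogeneous elements of $\cO$ are units. The same holds for $\nu^-$.

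The two quantities minimized below are bounded from below and take values in finitely many cosets of $\xi(\Gamma)$. So their minima are attained.

First choose a basis $b^+$ of $B_\cO$ minimizing $\sum_i\nu^+(b_i^+)-\nu^+(\bigwedge_ib_i^+)$. It is $\nu^+$-reduced, since otherwise substituting the sum in \eqref{E:cancel} for one of its terms would decrease this quantity. Choose a $\nu^-$-reduced basis $b^-$ in the same way.

Next choose pairs $(z_i^+,z_i^-)$ whose classes form a basis of $Z_\cO/B_\cO$ and whose total width is minimal. Suppose the combined family $(b^+,z^+)$ is not $\nu^+$-reduced. The resulting sum \eqref{E:cancel} involves at least one $z_i^+$. Among the indices of the $z_i^+$ involved, choose $j$ with $\nu^-(\lambda_jz_j^-)$ largest. Replace $z_j^+$ by the sum \eqref{E:cancel}, and replace $z_j^-$ by the sum of the corresponding $\lambda_iz_i^-$. The classes still form a basis, and the new pair has width less than
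$$\nu^+(\lambda_jz_j^+)+\nu^-(\lambda_jz_j^-)=\nu^+(z_j^+)+\nu^-(z_j^-).$$
This contradicts minimality. So $(b^+,z^+)$ is $\nu^+$-reduced, and by symmetry $(b^-,z^-)$ is $\nu^-$-reduced. It follows that
$$\sum_i\nu^\pm(z_i^\pm)=\nu^\pm(p_B\wedge z_1^\pm\wedge\dots\wedge z_\beta^\pm)-\nu^\pm(p_B).$$
By \eqref{E:wedge} the total width is $h(Z)-h(B)$, and it is at least $\sum_i\ell_i$.
\end{proof}

Give the transposed complex the same $\xi$ and the weights $-c_j^\pm$. Denote its invariants by $\nu_*^\pm$, $h_*$ and $\ell_i^*$.

\begin{proposition}\label{P:dual}
If $\xi(\Gamma)$ is discrete, then $\ell^*_{\beta+1-i}=-\ell_i$.
\end{proposition}

\begin{proof}
The kernel and image of the transposed complex are $B^\perp$ and $Z^\perp$. Take $i$ independent pairs of the complex and $\beta+1-i$ independent pairs of its transpose. Since $Z/B$ and $B^\perp/Z^\perp$ are dual, two of them satisfy
$$\lambda=\langle z^+,\psi^+\rangle=\langle z^-,\psi^-\rangle\ne0.$$
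Now $\deg_{\pm\xi}\lambda\le\nu^\pm(z^\pm)+\nu_*^\pm(\psi^\pm)$. As $\lambda\in\Lambda$, the sum of the two widths is non-negative. Hence
\begin{equation}\label{E:weak}
\ell_i+\ell^*_{\beta+1-i}\ge0.
\end{equation}
Up to signs, the coordinates of $p_{E^\perp}$ are those of $p_E$ with complementary indices. So $h_*(E^\perp)=h(E)-\sum_j(c_j^++c_j^-)$. By Proposition~\ref{P:sum},
$$\sum_i\ell_i^*=h_*(B^\perp)-h_*(Z^\perp)=h(B)-h(Z)=-\sum_i\ell_i.$$
Thus all the inequalities \eqref{E:weak} are equalities.
\end{proof}

\subsection{Passing to arbitrary periods}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\sigma_1,\dots,\sigma_m$ be lifts of the $r$-simplices of $X$. Give the complex $C_{r+1}(\tX)\to C_r(\tX)\to C_{r-1}(\tX)$ the homomorphism $\xi_f$ and the weights $c_j^\pm=\max_{\sigma_j}(\pm f)$. Write $h_f$ for the resulting function $h$.

The set $\{\pm f<a\}$ deformation retracts onto the full subcomplex spanned by its vertices. The $r$-chains of that subcomplex are those with $\nu^\pm<a$. So the minima of the weighted complex are the $\ell_i(f)$. By Proposition~\ref{P:sum},
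\begin{equation}\label{E:sum}
\sum_i\ell_i(f)=h_f(Z)-h_f(B)
\end{equation}
whenever the periods are discrete, and such forms are dense among simplicial forms. The right side is piecewise linear in $f$, because $p_Z$ and $p_B$ do not depend on $f$. The left side is continuous by Theorem~\ref{T1}. So \eqref{E:sum} holds for all simplicial $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Choose a continuous compactly supported function $\chi$ on $\tX$ whose translates sum to $1$. The form $x\mapsto\sum_\gamma\chi(\gamma^{-1}x)\xi(\gamma)$ has periods $\xi$ and is linear in $\xi$. Adding such forms, we see that forms with rational periods are dense in $\cZ$. By Theorem~\ref{T1}, applied in degrees $r$ and $n-r$, we may assume that $\xi_f(\Gamma)$ is discrete.

For any compact ANR, define $\ell^c_{r,i}(f)$ like $\ell_{r,i}(f)$, with $H_r$ replaced by compactly supported cohomology $H^r_c$. This functor is covariant for open embeddings, in particular for deck transformations. On the oriented manifold $\tX$, Poincar\'e duality \cite[Theorem~3.35]{H} gives isomorphisms $H^r_c(U)\cong H_{n-r}(U)$ for all open sets $U$. They commute with inclusions and deck transformations. Hence $\ell^c_{r,i}(f)=\ell_{n-r,i}(f)$.

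It remains to show that, on any compact ANR and for discrete periods,
\begin{equation}\label{E:UCT}
\ell^c_{r,\beta+1-i}(f)=-\ell_{r,i}(f).
\end{equation}
Both sides satisfy \eqref{E:fixed}. Both are unchanged under multiplication by a finite or infinite dimensional cube, since the projection is a proper homotopy equivalence over every open set. By Section~\ref{SS:red} we may assume that $f$ is simplicial on a finite complex.

A class comes from $H^r_c(\{f<a\})$ exactly when it vanishes on $\{f\ge a\}$. This closed set properly deformation retracts onto the full subcomplex spanned by its vertices. So the condition says that the class has a finitely supported simplicial representative which vanishes on that subcomplex. Equivalently, the representative is supported on simplices $\sigma$ with $\min_\sigma f<a$. Likewise, $\{f>b\}$ corresponds to simplices with $\max_\sigma f>b$.

Thus $\ell^c_{r,i}(f)$ is computed by the complex of finitely supported cochains, with weight $-c_j^-$ for $\nu^+$ and weight $-c_j^+$ for $\nu^-$. Its matrices are the transposes of the boundary matrices, conjugated by the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$. This involution exchanges $\deg_\xi$ and $\deg_{-\xi}$. Applying it to all coordinates, and exchanging the two members of each pair, gives $\ell^c_{r,i}(f)=\ell_i^*$. Proposition~\ref{P:dual} now yields \eqref{E:UCT}.
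\end{proof}

\appendix
\section{Two examples}\label{App}

In both examples $r=1$. After multiplication by a fixed constant, the forms used for optimality satisfy the normalizations of Theorem~\ref{T2}.

\begin{example}[The exponent $1/2$]\label{Ex1}
Let $\tX$ consist of two copies of the square grid with vertex set $\Z^2$, together with a \emph{rung} joining the two copies of each vertex. The group $\Gamma=\Z^2$ acts by translation, and $X$ is a finite graph. For $0<\alpha<1$ and $d>0$ let $f_{\alpha,d}$ equal $\alpha x+(1-\alpha)y$ on both grids. Along each rung let it fall linearly by $d$ to the midpoint and then rise again. These forms are simplicial for one fixed triangulation.

Each homology class contains a unique simplicial cycle, and its width is the oscillation of $f_{\alpha,d}$ on that cycle. A cycle is specified by an arbitrary finite chain in the first grid and a $\Lambda$-multiple of the unit square in the second. So $H_1(\tX)$ is free of rank $3$.

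Call the steps $(1,0)$ and $(0,-1)$ \emph{forward}. Each adds $\alpha$ to the height modulo $1$. We use two observations.
\begin{enumerate}[(i)]
\item From a vertex at height $h$ there starts a unique infinite forward path with heights in $(h-1,h]$. An initial segment, taken in both grids and closed up by the rungs at its ends, is a cycle.
\item In a cycle of width $<1$, each grid vertex has at most one outgoing and one incoming forward edge. Indeed, the two forward neighbors of a vertex differ in height by $1$, and so do the two backward neighbors. Forward paths never close up. So the part of the cycle in each grid is a disjoint union of forward paths, and the cycle contains the rungs at their ends.
\end{enumerate}

For an integer $m\ge2$ put
$$d=1-\frac1m,\qquad\alpha=\frac1m,\qquad\alpha'=\frac2{2m+1}.$$
For $f_{\alpha,d}$, the segment of $m$ steps in (i) has heights in $[h-d,h]$ and both ends at height $h$. Hence $\ell_1(f_{\alpha,d})\le d$.

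For $f_{\alpha',d}$ all grid vertices have heights in $\frac1{2m+1}\Z$. Consider a nonzero cycle of width $<1$ and one of the paths in (ii). If its ends have different heights, the width is at least $d+\frac1{2m+1}$. Otherwise its number of steps is a positive multiple of $2m+1$. Its heights then run through all residues modulo $1$, and the width is at least $1-\frac1{2m+1}\ge d+\frac1{2m+1}$. Consequently
$$\ell_1(f_{\alpha',d})-\ell_1(f_{\alpha,d})\ge\frac1{2m+1},\qquad\|f_{\alpha',d}-f_{\alpha,d}\|\le\frac C{m(2m+1)}.$$
So no exponent larger than $1/2$ is possible in Theorem~\ref{T2}(a). Multiplying $X$ by $[0,1]^{n-1}$ gives the same conclusion in every dimension.

Now let $\alpha$ be irrational and $d>1$. The cycles without rungs form a submodule of rank $2$. They have width at least $1$ by (ii), and the two unit squares have width $1$. Any other cycle contains at least two rungs, necessarily at different heights, so its width exceeds $d$. By (i) and the density of $\mathbb N\alpha$ modulo $1$, such widths come arbitrarily close to $d$. Thus $L_1=\{1,1,d\}$, and the last minimum is not attained. A basis orthogonal for both filtrations would attain all the minima, as in the proof of \eqref{E:BH}. So there is no doubly-orthogonal basis, although $H_1(\tX)$ is free.
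\end{example}

\begin{example}[The exponent $1/n$]\label{Ex2}
Let $n\ge2$. Let $\tX$ consist of the solid $\R\times[0,1]^{n-1}$, a separate line $\R$, and for each $j\in\Z$ a rung from the point $j$ of the line to the point $(j,0)$ of the solid. The group $\Z$ acts by translating the first coordinate $x$, which we take constant along the rungs. A homology class is determined by its coefficients on the rungs, and $\beta=1$.

Let $m\ge2$. Let $c\colon[0,M]\to[0,1]^{n-1}$ be a Hamiltonian path in the grid of mesh $1/m$, starting at $0$ and traversing one edge per unit time. Then $M\ge m^{n-1}$. Consider the curve
$$A=\{(-u,c(u))\mid0\le u\le M\}.$$
If $|u-u'|\ge1/2$, then $|c(u)-c(u')|\ge1/(4m)$. So distinct integer translates of $A$ are at distance at least $1/(4m)$.

Put $\eta=1/(8m)$ and $\epsilon=\eta/M$. Define $f=\min(\eta,\operatorname{dist}(\cdot,A+\Z))$ on the solid, and $f=0$ on the line and the rungs. Let $g=f+\epsilon x$. Both forms are $2$-Lipschitz, and $\|f-g\|\le Cm^{-n}$.

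The part of $\{f<\eta\}$ in the solid is a disjoint union of neighborhoods of the translates of $A$, each meeting one rung. So every rung disconnects $\{f<\eta\}$, and this set carries no nonzero class. Every cycle with nonzero class meets a rung, where $f=0$. Hence $\ell_1(f)\ge\eta$.

For $g$, consider the class carried by the rungs $0$ and $1$, with opposite orientations. The rectangle through these rungs represents it and lies in $\{g\ge0\}$. Another representative uses the same rungs and the same segment of the line, then follows $A$ and $A+1$, and joins their far ends by a straight segment. On that last segment $g\le\eta+\epsilon(1-M)=\epsilon$, and on the rest $g\le\epsilon$ as well. Hence $\ell_1(g)\le\epsilon$, and
$$\ell_1(f)-\ell_1(g)\ge\frac1{16m}.$$
So no exponent larger than $1/n$ is possible in Theorem~\ref{T2}(b).

Dividing $f$ and $g$ by $\eta$ shows in addition that $L_1$ is not uniformly continuous on bounded subsets of $\cZ$. Thus, for $n\geq2$, some regularity hypothesis in Theorem~\ref{T2} is necessary.
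\end{example}

\end{document}
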